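\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\renewcommand\Re{\mathrm{Re}\,}

\begin{document}

\title{A short proof of Sobolev norm bounds for $2d$ NLS with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the polynomial bound of Planchon, Tzvetkov and Visciglia for the cubic NLS with harmonic potential on $\R^2$. It uses no frequency decomposition, and it gives the rate $t^{2(s-1)/3}$, without $\varepsilon$ loss, for the Sobolev norm of every integer order $s\geq 2$. The bilinear estimate that we need is derived in the appendix from Mehler's formula and the Cauchy--Schwarz inequality.
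\end{abstract}

\maketitle

\section{Introduction}

High Sobolev norms of a solution to a dispersive equation measure how much energy has moved to small scales. Polynomial upper bounds for them go back to Bourgain \cite{B96} and Staffilani \cite{S}. For the defocusing cubic NLS on $\R^2$ these norms are now known to stay bounded, because solutions scatter \cite{Dod}. A confining potential prevents scattering, and the question of their growth arises again.

We consider the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u+Au+\mu |u|^2u=0,\quad (t,x)\in\R\times\R^2,\\
u(0)=\varphi\in\HH^s,
\end{cases}
\end{equation}
where $A=-\Delta+|x|^2$, $\mu=\pm1$ and $\|f\|_{\HH^\sigma}=\|A^{\sigma/2}f\|_{L^2}$. For $s>1$ the space $\HH^s$ is an algebra, so \eqref{nls} is locally well posed. We shall deal with global solutions such that
\begin{equation}\label{H1}
\sup_{t\in\R}\|u(t)\|_{\HH^1}\leq R<\infty .
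\end{equation}
In the defocusing case $\mu=1$ this bound follows from the conservation of energy. In the focusing case it is an assumption.

Besides Sobolev's inequalities and Mehler's formula, we take two classical facts for granted. For $\sigma\geq0$,
\begin{gather}
\|f\|_{\HH^\sigma}\simeq \|D^\sigma f\|_{L^2}+\|\langle x\rangle^\sigma f\|_{L^2},\label{equiv}\\
\||f|^2f\|_{\HH^\sigma}\leq C\|f\|_{L^\infty}^2\|f\|_{\HH^\sigma},\label{moser}
\end{gather}
where $D=\sqrt{-\Delta}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For \eqref{equiv} see \cite{DG}. It reduces \eqref{moser} to Moser's inequality in the usual Sobolev spaces \cite[Appendix A]{Tao}. Here is the result.

\begin{thm}\label{main}
Let $s\geq2$ be an integer, and let $u\in\mathcal C(\R;\HH^s)$ be a solution to \eqref{nls} which satisfies \eqref{H1}. Then, for a constant $C$ depending only on $s$ and $R$,
$$
\|D^su(t)\|_{L^2}+\|\langle x\rangle^su(t)\|_{L^2}\leq C\Big(\|\varphi\|_{\HH^s}+\langle t\rangle^{\frac{2(s-1)}3}\Big),\qquad t\in\R .
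$$
\end{thm}

The case $s=2k$, $k\geq 1$, contains the main theorem of Planchon, Tzvetkov and Visciglia \cite{PTV}, where the bound is $C\langle t\rangle^{2(2k-1)/3+\varepsilon}$. The same exponent had appeared in \cite{CDKS} for the equation without potential. The proof in \cite{PTV} uses modified energies built on $\partial_t^ku$, in the spirit of \cite{PTV17}. It requires an inductive comparison of $\partial_t^ku$ with $A^ku$, an inductive control of time derivatives in Bourgain spaces, and a case analysis of frequency interactions. The last two steps rest on a dyadic bilinear estimate due to Poiret (see \cite{BPT}), which is reproved in \cite{PTV} by a virial argument. Song, Zhang and Zheng \cite{SZZ} later gave another proof for the defocusing equation, by the upside-down $I$-method, dyadic bilinear estimates and an analysis of products of eigenfunctions. They keep the $\varepsilon$ loss, but they cover all real $s>1$ and also dimension three, which we do not.

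We keep from \cite{PTV} the plan of estimating the variation of a modified energy by a bilinear gain of half a derivative. Two changes make the proof short. First, we differentiate the equation along vector fields which commute with $i\partial_t+A$ and act as derivations on $|u|^2u$. These fields are well known, see Carles \cite{Ca}. They act on our function spaces as ordinary derivatives do, so no induction is needed. Second, we replace the dyadic estimate by the single inequality
$$
\|v\,\partial_tz\|_{L^2_{t,x}}\leq C\|v(0)\|_{\HH^1}\|z(0)\|_{\HH^{3/2}}
$$
for linear solutions on a unit time interval. It passes to nonlinear solutions by Minkowski's inequality, and it applies directly to every term in the derivative of the energy.

\section{Functional framework and linear estimates}

From now on $I$ is a compact time interval of length one, and $L^p_{t,x}=L^p(I\times\R^2)$. Constants never depend on $I$. We call $f(t)=e^{-itA}v(t)$ the profile of a function $v(t,x)$. For $\sigma\geq0$, let $Y^\sigma$ be the space of functions whose profile belongs to $H^1(I;\HH^\sigma)$, with the norm
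$$
\|v\|_{Y^\sigma}^2=\int_I\big(\|f\|_{\HH^\sigma}^2+\|f'\|_{\HH^\sigma}^2\big)\,dt
=\int_I\big(\|v\|_{\HH^\sigma}^2+\|(i\partial_t+A)v\|_{\HH^\sigma}^2\big)\,dt .
$$
Averaging the identity $f(t)=f(\tau)+\int_\tau^tf'$ over $\tau\in I$, we obtain
\begin{equation}\label{superp}
|v(t,x)|\leq\int_I\Big(|e^{itA}f(\tau)|+|e^{itA}f'(\tau)|\Big)(x)\,d\tau,
\qquad \sup_{t\in I}\|v(t)\|_{\HH^\sigma}\leq C\|v\|_{Y^\sigma}.
\end{equation}
H\"older's inequality, applied in time and in the Hermite expansion, gives
\begin{equation}\label{interp}
\|v\|_{Y^\sigma}\leq\|v\|_{Y^1}^{\frac{s-\sigma}{s-1}}\|v\|_{Y^s}^{\frac{\sigma-1}{s-1}},\qquad 1\leq\sigma\leq s .
\end{equation}

Let $Z$ be one of the four operators $\partial_{x_1},\partial_{x_2},ix_1,ix_2$, and set
$$
J=J(t)=e^{itA}Ze^{-itA}.
$$
A sum over $J$ or $Z$ will always run over these four choices.

\begin{prop}\label{fields}
The operator $J$ commutes with $i\partial_t+A$. For $\sigma\geq0$ it is bounded from $\HH^{\sigma+1}$ to $\HH^\sigma$, uniformly in $t$, and from $Y^{\sigma+1}$ to $Y^\sigma$. For every integer $m\geq1$, every $f\in\HH^{m+1}$ and every $t$, we have
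\begin{gather}
J^m(|f|^2f)=\sum_{a+b+c=m}\frac{m!}{a!\,b!\,c!}\,J^af\;\overline{J^bf}\;J^cf,\label{leibniz}\\
|\nabla f|\leq\sum_J|Jf|,\qquad
\|f\|_{\HH^{m+1}}\leq C\Big(\|f\|_{L^2}+\sum_J\|J^mf\|_{\HH^1}\Big).\label{coercive}
\end{gather}
\end{prop}

\begin{proof}
On profiles, $i\partial_t+A$ acts as $i\partial_t$ and $J$ acts as $Z$. The operator $Z$ does not depend on time. It is a combination of a creation and an annihilation operator, so it maps $\HH^{\sigma+1}$ to $\HH^\sigma$. This proves the commutation and the two bounds.

Since $[A,\partial_{x_j}]=-2x_j$ and $[A,x_j]=-2\partial_{x_j}$, the four fields are
$$
\cos(2t)\,\partial_{x_j}-i\sin(2t)\,x_j,\qquad \sin(2t)\,\partial_{x_j}+i\cos(2t)\,x_j,\qquad j=1,2.
$$
Solving for $\partial_{x_j}$ gives the first part of \eqref{coercive}. Both $\partial_{x_j}$ and $ix_j$ satisfy the rule
$$
Z(f_1\bar f_2f_3)=(Zf_1)\bar f_2f_3+f_1\overline{Zf_2}\,f_3+f_1\bar f_2\,Zf_3 .
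$$
So does $J$, which is a real linear combination of them. Iterating, we get \eqref{leibniz} for Schwartz functions, and then in general by density, because $\HH^1\subset L^6$. Finally, \eqref{equiv} gives $\|g\|_{\HH^{m+1}}\leq C(\|g\|_{L^2}+\sum_Z\|Z^{m+1}g\|_{L^2})$. The choice $g=e^{-itA}f$ yields the second part of \eqref{coercive}.
\end{proof}

\section{Bounds in $Y^\sigma$ and consequences}

The only dispersive input is the following pair of estimates, proved in the appendix:
\begin{align}
\|e^{itA}f\;e^{itA}g\|_{L^2_{t,x}}&\leq C\|f\|_{L^2}\|g\|_{L^2},\label{bil0}\\
\|e^{itA}f\;e^{itA}Ag\|_{L^2_{t,x}}&\leq C\|f\|_{\HH^1}\|g\|_{\HH^{3/2}},\qquad g\in\HH^2.\label{bil1}
\end{align}
We first transfer them to the spaces $Y^\sigma$, by the usual superposition argument.

\begin{prop}\label{transfer}
We have
\begin{align}
\|v\|_{L^4_{t,x}}&\leq C\|v\|_{Y^0},&& v\in Y^0,\label{L4}\\
\|v\,\partial_tz\|_{L^2_{t,x}}&\leq C\|v\|_{Y^1}\|z\|_{Y^{3/2}},&& v\in Y^1,\ z\in Y^2.\label{key}
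\end{align}
\end{prop}

\begin{proof}
The bound \eqref{L4} follows from \eqref{superp}, Minkowski's inequality, and \eqref{bil0} with $f=g$.

For \eqref{key}, we write $\partial_tz=iAz-i(i\partial_t+A)z$. Let $f$ and $g$ be the profiles of $v$ and $z$. We apply \eqref{superp} to $v$ and to $Az$, and then Minkowski's inequality and \eqref{bil1}:
$$
\|v\,Az\|_{L^2_{t,x}}\leq\sum_{j,l\in\{0,1\}}\int_I\int_I\big\|e^{itA}f^{(j)}(\tau)\;e^{itA}Ag^{(l)}(\tau')\big\|_{L^2_{t,x}}\,d\tau\,d\tau'
\leq C\|v\|_{Y^1}\|z\|_{Y^{3/2}}.
$$
For the other term, the embedding $\HH^1\subset L^4$ is enough:
\[
\|v\,(i\partial_t+A)z\|_{L^2_{t,x}}\leq\|v\|_{L^\infty(I;L^4)}\|(i\partial_t+A)z\|_{L^2(I;L^4)}\leq C\|v\|_{Y^1}\|z\|_{Y^1}.\qedhere
\]
\end{proof}

In this section and the next, $u$ is a solution as in Theorem \ref{main}, and constants may depend on $s$ and $R$. We fix one of the fields $J$ and write
$$
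m=s-1,\qquad u_a=J^au,\quad 0\leq a\leq m .
$$
Since $|u|^2u\in\mathcal C(\R;\HH^s)$, the profile of $u$ belongs to $\mathcal C^1(\R;\HH^s)$. In particular $u_a\in Y^{s-a}$ on every $I$.

\begin{prop}\label{apriori}
Let $M\geq1$ be such that $\sup_{t\in I}\|u(t)\|_{\HH^s}\leq M$. If $\sigma\geq0$ and $1\leq a+\sigma\leq s$, then
\begin{equation}\label{count}
\sup_{t\in I}\|u_a(t)\|_{\HH^\sigma}+\|u_a\|_{Y^\sigma}\leq CM^{\frac{a+\sigma-1}m}.
\end{equation}
\end{prop}

\begin{proof}
The equation and \eqref{moser} give
\begin{equation}\label{tame}
\|u\|_{Y^\sigma}^2\leq\Big(1+C\int_I\|u\|_{L^\infty}^4\,dt\Big)\sup_{t\in I}\|u(t)\|_{\HH^\sigma}^2,\qquad \sigma\in\{1,s\}.
\end{equation}
We use the Gagliardo--Nirenberg inequality $\|f\|_{L^\infty}^4\leq C\|f\|_{L^{12}}^3\|\nabla f\|_{L^4}$, which is the scale invariant form of $\|f\|_{L^\infty}\leq C(\|f\|_{L^{12}}+\|\nabla f\|_{L^4})$. Together with $\HH^1\subset L^{12}$, \eqref{H1}, \eqref{coercive} and \eqref{L4}, it yields
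$$
\int_I\|u\|_{L^\infty}^4\,dt\leq C\|\nabla u\|_{L^4_{t,x}}\leq C\sum_J\|Ju\|_{Y^0}\leq C\|u\|_{Y^1}.
$$
Hence \eqref{tame} with $\sigma=1$ gives $\|u\|_{Y^1}^2\leq C(1+\|u\|_{Y^1})$, and so $\|u\|_{Y^1}\leq C$. Then \eqref{tame} with $\sigma=s$ gives $\|u\|_{Y^s}\leq CM$. Since $\|u_a\|_{Y^\sigma}\leq C\|u\|_{Y^{a+\sigma}}$, we conclude by \eqref{interp} and \eqref{superp}.
\end{proof}

\section{Modified energies and proof of Theorem \ref{main}}

We use the real scalar product $(f,g)=\Re\int_{\R^2}f\bar g\,dx$, extended to the duality between $\HH^{-1}$ and $\HH^1$. Let $w=u_m$. By Proposition \ref{fields},
\begin{equation}\label{eqw}
\partial_tw=iAw+i\mu F,\qquad F=J^m(|u|^2u)=Bw+G,
\end{equation}
where
$$
Bw=2|u|^2w+u^2\bar w,\qquad
G=\sum_{\substack{a+b+c=m\\ a,b,c\leq m-1}}\frac{m!}{a!\,b!\,c!}\,u_a\bar u_bu_c .
$$
The real linear operator $B$ is symmetric for $(\cdot,\cdot)$. We denote by $\partial_tB$ the operator obtained by differentiating its two coefficients in time.

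\begin{prop}\label{energy}
Set
$$
\mathcal S=\mu\,(Bw+2G,w),\qquad \mathcal R=\mu\,\big((\partial_tB)w+2\partial_tG,w\big).
$$
Then
\begin{equation}\label{identity}
\frac d{dt}\Big(\|w\|_{\HH^1}^2+\mathcal S\Big)=\mathcal R .
\end{equation}
\end{prop}

\begin{proof}
The profile of $w$ belongs to $\mathcal C^1(\R;\HH^1)$, and its derivative is $i\mu e^{-itA}F$. Since $(iF,F)=0$, we get from \eqref{eqw}
$$
\frac d{dt}\|w\|_{\HH^1}^2=2(Aw,i\mu F)=-2\mu(\partial_tw,F)=-2\mu(Bw+G,\partial_tw).
$$
By the symmetry of $B$,
$$
\frac d{dt}\mathcal S=2\mu(Bw+G,\partial_tw)+\mathcal R,
$$
and \eqref{identity} is the sum of these two identities.

The differentiation of $\mathcal S$ needs no extra regularity. Indeed $w\in\mathcal C(\R;\HH^1)\cap\mathcal C^1(\R;\HH^{-1})$. The functions $u_a$ with $a\leq m-1$ belong to the algebra $\mathcal C(\R;\HH^2)\cap\mathcal C^1(\R;L^2)$, and hence so do $G$ and the coefficients of $B$. As $\HH^2\cdot\HH^1\subset\HH^1$ and $\HH^1\cdot\HH^1\subset L^2$, one can pass to the limit in the difference quotients.
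\end{proof}

Next we bound $\mathcal R$. The point is that the time derivative never falls on a factor of top order.

\begin{prop}\label{propR}
With $M$ as in Proposition \ref{apriori}, we have
$$
\int_I|\mathcal R|\,dt\leq CM^{2-\frac3{2m}} .
$$
\end{prop}

\begin{proof}
By definition, $|\mathcal R|$ is bounded by a finite sum of terms
$$
C\int_{\R^2}|\partial_tu_a|\,|u_b|\,|u_c|\,|w|\,dx,\qquad a+b+c=m,\quad a\leq m-1 .
$$
Those which come from $\partial_tB$ have $(a,b,c)=(0,m,0)$. Since $b+c\geq1$, we may assume that $b\geq1$, and since $a\leq m-1$, we have $u_a\in Y^2$. By H\"older's inequality, Proposition \ref{transfer} and \eqref{count}, the integral over $I$ of such a term is at most
\begin{align*}
C\|u_c\,\partial_tu_a\|_{L^2_{t,x}}\|u_b\|_{L^4_{t,x}}\|w\|_{L^4_{t,x}}
&\leq C\|u_c\|_{Y^1}\|u_a\|_{Y^{3/2}}\|u_b\|_{Y^0}\|u_m\|_{Y^0}\\
&\leq CM^{\frac1m\left(c+(a+\frac12)+(b-1)+(m-1)\right)}=CM^{2-\frac3{2m}}.\qedhere
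\end{align*}
\end{proof}

For $\mathcal S$, any exponent smaller than $2$ will do.

\begin{prop}\label{propS}
With $M$ as in Proposition \ref{apriori}, we have
$$
\sup_{t\in I}|\mathcal S(t)|\leq CM^{2-\frac1m}.
$$
\end{prop}

\begin{proof}
By \eqref{count}, we have $\|u_a\|_{L^6}\leq C\|u_a\|_{\HH^1}\leq CM^{a/m}$ and $\|w\|_{L^2}\leq CM^{(m-1)/m}$. Therefore
\[
|\mathcal S|\leq C\sum_{a+b+c=m}\|u_a\|_{L^6}\|u_b\|_{L^6}\|u_c\|_{L^6}\|w\|_{L^2}\leq CM^{2-\frac1m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\geq1$ be an integer and $M=1+\sup_{|t|\leq T}\|u(t)\|_{\HH^s}$, which is finite by continuity. We integrate \eqref{identity}, and apply Propositions \ref{propR} and \ref{propS} on the $2T$ unit intervals which make up $[-T,T]$. For $|t|\leq T$ this gives
$$
\|J^mu(t)\|_{\HH^1}^2\leq C\Big(\|\varphi\|_{\HH^s}^2+M^{2-\frac1m}+TM^{2-\frac3{2m}}\Big).
$$
Summing over the four fields and using \eqref{coercive} and \eqref{H1}, we obtain
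$$
M^2\leq C\Big(1+\|\varphi\|_{\HH^s}^2+M^{2-\frac1m}+TM^{2-\frac3{2m}}\Big).
$$
By Young's inequality, $M^2\leq C(\|\varphi\|_{\HH^s}^2+T^{4m/3})$. Since $m=s-1$, the theorem follows from \eqref{equiv}.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove \eqref{bil0} and \eqref{bil1}. By density and Fatou's lemma, we may assume that $f$ and $g$ are Schwartz functions. Set
$$
Q(f,g)=\|e^{itA}f\;e^{itA}g\|_{L^2((0,\frac\pi2)\times\R^2)},\qquad
\hat f(\xi)=\frac1{2\pi}\int_{\R^2} e^{-ix\cdot\xi}f(x)\,dx .
$$

\begin{thmA}
For $\theta\in\{0,1\}$ we have
\begin{equation}\label{weighted}
Q(f,g)\leq\tfrac12\,\|\langle x\rangle^\theta f\|_{L^2}\,\|\langle x\rangle^{-\theta/2}g\|_{L^2}.
\end{equation}
\end{thmA}

The proof starts from the exact formula \eqref{exact} below. Up to the lens transform, this is the formula behind the sharp $L^4$ Strichartz inequality of Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ}; see also \cite{OT}. The case $\theta=0$ is that inequality, and the case $\theta=1$ is a variant of Bourgain's bilinear estimate \cite{B98}. We shall also use the invariance of $Q$ under the Fourier transform, which is familiar from the continuous resonant equation \cite{FGH}.

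\subsection*{Proof of (\ref{weighted})}
For $0<t<\frac\pi2$, Mehler's formula reads
$$
e^{itA}f(x)=\frac{i\,e^{i\tau|x|^2}}{\sin2t}\,\widehat{f_\tau}\Big(\frac{-x}{\sin2t}\Big),
\qquad \tau=-\tfrac12\cot2t,\qquad f_\tau(y)=e^{i\tau|y|^2}f(y).
$$
Here $\tau$ runs over $\R$ and $d\tau=dt/\sin^22t$. Rescaling $x$ and using Plancherel's theorem, we find
$$
Q(f,g)^2=\int_\R\|\widehat{f_\tau}\,\widehat{g_\tau}\|_{L^2}^2\,d\tau
=\frac1{\pi^2}\int_\R\int_{\R^2}|(f_\tau*g_\tau)(2p)|^2\,dp\,d\tau .
$$
Since $|p+q|^2+|p-q|^2=2|p|^2+2|q|^2$, polar coordinates $q=r\omega$ give
$$
(f_\tau*g_\tau)(2p)=e^{2i\tau|p|^2}\int_0^\infty e^{2i\tau r^2}\Phi(p,r)\,r\,dr,
\qquad \Phi(p,r)=\int_{S^1}f(p+r\omega)\,g(p-r\omega)\,d\omega .
$$
The integral in $r$ is a Fourier transform in the variable $2r^2$. Plancherel's theorem in $\tau$ therefore yields
\begin{equation}\label{exact}
Q(f,g)^2=\frac1{2\pi}\int_{\R^2}\int_0^\infty|\Phi(p,r)|^2\,r\,dr\,dp .
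\end{equation}
For every $\omega'\in S^1$ we have
$$
\int_{S^1}\frac{d\omega}{\langle p+r\omega\rangle^2}
=\int_0^{2\pi}\frac{d\phi}{1+|p|^2+r^2+2|p|r\cos\phi}
=\frac{2\pi}{\langle|p|-r\rangle\langle|p|+r\rangle}
\leq\frac{2\pi}{\langle p-r\omega'\rangle}.
$$
Hence the Cauchy--Schwarz inequality on $S^1$ gives, for $\theta=1$ and trivially also for $\theta=0$,
$$
|\Phi(p,r)|^2\leq2\pi\int_{S^1}\langle p+r\omega\rangle^{2\theta}|f(p+r\omega)|^2\;\langle p-r\omega\rangle^{-\theta}|g(p-r\omega)|^2\,d\omega .
$$
We insert this in \eqref{exact}. The map $(p,q)\mapsto(p+q,p-q)$ has Jacobian $4$, and \eqref{weighted} follows. \qed

\subsection*{Proof of (\ref{weighted}) $\Rightarrow$ (\ref{bil0}) and (\ref{bil1})}
As one checks on Hermite functions, $e^{i\frac\pi2A}f(x)=-f(-x)$ and $e^{-i\frac\pi4A}f=-i\hat f$. By the first identity, the function $t\mapsto\|e^{itA}f\;e^{itA}g\|_{L^2}$ has period $\frac\pi2>1$. Thus $Q(f,g)$ bounds the left-hand side of \eqref{bil0} for every $I$, and \eqref{bil0} follows from the case $\theta=0$.

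By the second identity, replacing $(f,g)$ with $(\hat f,\hat g)$ only translates this periodic function, so $Q(f,g)=Q(\hat f,\hat g)$. We split $Ag=|x|^2g-\Delta g$ and apply the case $\theta=1$ to each piece:
\begin{align*}
Q(f,Ag)&\leq Q(f,|x|^2g)+Q(\hat f,|\xi|^2\hat g)\\
&\leq\tfrac12\|\langle x\rangle f\|_{L^2}\|\langle x\rangle^{3/2}g\|_{L^2}
+\tfrac12\|\langle\xi\rangle\hat f\|_{L^2}\|\langle\xi\rangle^{3/2}\hat g\|_{L^2}.
\end{align*}
By \eqref{equiv}, this is at most $C\|f\|_{\HH^1}\|g\|_{\HH^{3/2}}$, which proves \eqref{bil1}. \qed

\end{document}
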